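\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corollary}[theor]{Corollary}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Rp}{\mathbb{R}^d_+}
\newcommand{\I}{\mathcal{I}^{\alpha,\sigma}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Sharp two-weight estimates for Laguerre potentials]
{Sharp two-weight estimates for negative powers of Laguerre operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the two-weight $L^p-L^q$ estimates, with power weights, for negative powers of the Laguerre operator of convolution type in $\Rp$. The result holds for all $d\ge1$, all type indices $\alpha\in(-1,\infty)^d$ and all $1\le p,q\le\infty$. The weighted weak type estimates are characterized as well. This completes a theorem of Nowak and Stempak and solves two problems they posed. The proofs rest on a \emph{dyadic principle}, which reduces such estimates to finitely many linear inequalities and admits also anisotropic power weights. It yields optimal results for Laguerre expansions of Hermite type too, and for the Dunkl harmonic oscillator associated with an arbitrary finite reflection group.
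\end{abstract}

\maketitle

\section{Introduction}

For $0<\sigma<d/2$ the operator $(-\Delta)^{-\sigma}$ in $\R$ is a convolution with a multiple of $\|x\|^{2\sigma-d}$. The model for all the results below is the following weighted form of the Hardy--Littlewood--Sobolev theorem \cite{SW}.

\begin{theor}[Stein and Weiss]
If $1<p\le q<\infty$, $a<d/p'$, $b<d/q$, $a+b\ge0$ and $a+b+d(\frac1p-\frac1q)=2\sigma$, then
$$
\big\|\|x\|^{-b}(-\Delta)^{-\sigma}f\big\|_{L^q(\R)}\lesssim\big\|\|x\|^af\big\|_{L^p(\R)}.
$$
\end{theor}

Gasper, Stempak and Trebels \cite{GST} found an analogue for one-dimensional Laguerre expansions, and Bongioanni and Torrea \cite{BT} proved unweighted estimates for the harmonic oscillator. Nowak and Stempak \cite{NS1} treated Laguerre expansions in all dimensions. They gave sufficient conditions for two-weight estimates, assuming that $\alpha\in[-1/2,\infty)^d$, $1<p\le q<\infty$ and $a+b\ge0$. They also pointed out that their range of weights is not optimal, and that their interpolation method does not give weak type bounds for general $\alpha$.

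Further sufficient conditions in dimension one are due to De N\'apoli, Drelichman and Dur\'an \cite{DDD}, and vector-valued extensions to Ciaurri and Roncal \cite{CR}. Necessary and sufficient conditions were found in the unweighted case, for the harmonic oscillator in \cite{NS2} and for Laguerre operators with $d=1$ in \cite{NS3}. The introduction of \cite{NS3} poses two problems: to characterize the two-weight estimates with power weights, and to characterize the weak and restricted weak type estimates. To our knowledge both have remained open, even for $d=1$. Related results for operators without the potential $\|x\|^2$ can be found in \cite{NS4,GIT}.

Here we solve both problems, in every dimension and for all $\alpha\in(-1,\infty)^d$. Apart from the usual bounds on $a$ and $b$ and from endpoint cases, all of which we settle, the answer to the first one is
$$
2D\max\Big(\frac1p-\frac1q,0\Big)-2\sigma\;\le\;a+b+N\Big(\frac1p-\frac1q\Big)\;\le\;2\sigma .
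$$
The number $N$ is the dimension of the underlying measure at the origin, and $D$ is its largest local dimension away from the origin.

The proof does not use transference or interpolation. We bound the potential kernel from both sides by sums over dyadic cubes, and observe that the contribution of a cube is an exponential function of $d+1$ integer parameters describing its size and position. Several ingredients are known. Dyadic models of potential operators go back to Sawyer and Wheeden \cite{SaW}, and the use of slightly enlarged exponents in them to \cite{SaW,Pe}. We also use Hedberg's pointwise inequality \cite{Hed} and the duality proof of the weak type $(1,1)$ of sparse operators from \cite{CCDO}.

The main results are stated in Section \ref{sec:lag}. The dyadic principle is formulated in Section \ref{sec:dyad} and proved in Section \ref{sec:proof}, where the main results are also deduced from it. Sections \ref{sec:herm} and \ref{sec:dunkl} apply it to Laguerre expansions of Hermite type and to the Dunkl harmonic oscillator. Section \ref{sec:final} contains some complements.

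Throughout, $\Rp=(0,\infty)^d$, $\Omega=\{1,\dots,d\}$, $\mathbb N=\{0,1,\dots\}$, and $\|\cdot\|$, $\|\cdot\|_\infty$ are the Euclidean and the maximum norms. For $r\ge0$, $x\vee r$ is the point with coordinates $\max(x_i,r)$. Given $1\le p,q\le\infty$, we let $p',q'$ be the conjugate exponents and put
$$
\delta=\frac1p-\frac1q,\qquad\delta_+=\max(\delta,0).
$$
Constants implicit in $\lesssim$ and $\simeq$ may depend on the fixed parameters, but not on functions, points or cubes. A norm estimate for an integral operator includes the assertion that the integral converges absolutely a.e.\ whenever the right-hand side is finite.

\section{Laguerre function expansions of convolution type}\label{sec:lag}

Fix $\alpha\in(-1,\infty)^d$, write $|\alpha|=\alpha_1+\dots+\alpha_d$, and equip $\Rp$ with the measure $d\mu_\alpha=\prod_ix_i^{2\alpha_i+1}dx$. The Laguerre functions $\ell_k^\alpha$, $k\in\mathbb N^d$, are the normalized products $\prod_iL_{k_i}^{\alpha_i}(x_i^2)e^{-x_i^2/2}$. They form an orthonormal basis of $L^2(d\mu_\alpha)$ consisting of eigenfunctions of
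$$
L_\alpha=-\Delta+\|x\|^2-\sum_{i=1}^d\frac{2\alpha_i+1}{x_i}\frac{\partial}{\partial x_i},
$$
with eigenvalues $\lambda_k^\alpha=4|k|+2|\alpha|+2d$. The corresponding heat kernel is (see \cite{NS1})
\begin{equation}\label{heat}
G_t^\alpha(x,y)=\frac{\exp\big(-\frac12\coth(2t)(\|x\|^2+\|y\|^2)\big)}{(\sinh2t)^d}
\prod_{i=1}^d(x_iy_i)^{-\alpha_i}I_{\alpha_i}\Big(\frac{x_iy_i}{\sinh2t}\Big).
\end{equation}
For $\sigma>0$ the power $L_\alpha^{-\sigma}$ is represented by the potential operator
$$
\I f(x)=\int_{\Rp}\mathcal K^{\alpha,\sigma}(x,y)f(y)\,d\mu_\alpha(y),\qquad
\mathcal K^{\alpha,\sigma}=\frac1{\Gamma(\sigma)}\int_0^\infty G_t^\alpha\,t^{\sigma-1}\,dt .
$$
The two dimensions mentioned above are
\begin{equation}\label{ND}
N=2|\alpha|+2d,\qquad D=d+\max_{S\subsetneq\Omega}\sum_{i\in S}(2\alpha_i+1).
\end{equation}
The empty set is allowed, so $D=1$ when $d=1$. If $\alpha\in[-1/2,\infty)^d$, then $D=N-\min_i(2\alpha_i+1)$.

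\begin{theor}\label{thm:main}
Let $\alpha\in(-1,\infty)^d$, $\sigma>0$, $1\le p,q\le\infty$ and $a,b\in\mathbb R$. The estimate
\begin{equation}\label{strongL}
\big\|\|x\|^{-b}\I f\big\|_{L^q(d\mu_\alpha)}\lesssim\big\|\|x\|^af\big\|_{L^p(d\mu_\alpha)}
\end{equation}
holds if and only if the following three conditions are satisfied.
\begin{itemize}
\item[(a)] $a<N/p'$ (replaced by $a\le0$ if $p=1$) and $b<N/q$ (replaced by $b\le0$ if $q=\infty$).
\item[(b)] One has
\begin{equation}\label{range}
2D\delta_+-2\sigma\le a+b+N\delta\le2\sigma,
\end{equation}
and both inequalities are strict if $q<p$.
\item[(c)] If $a+b+N\delta=2\sigma$ and $p=1$ or $q=\infty$, then $D\delta<2\sigma$ and, moreover, either $p=1$ and $a<0$, or $q=\infty$ and $b<0$.
\end{itemize}
\end{theor}

\begin{theor}\label{thm:weak}
Let the parameters be as in Theorem \ref{thm:main}, with $q<\infty$. The weak type estimate
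$$
\|\I f\|_{L^{q,\infty}(\|x\|^{-bq}d\mu_\alpha)}\lesssim\big\|\|x\|^af\big\|_{L^p(d\mu_\alpha)}
$$
holds if and only if {\rm(a)} and \eqref{range} hold. No inequality in \eqref{range} has to be strict.
\end{theor}

Let us compare this with \cite[Theorem 4.2]{NS1}. There \eqref{strongL} is proved for $\alpha\in[-1/2,\infty)^d$ and $1<p\le q<\infty$, assuming (a) and $0\le a+b\le2\sigma-N\delta$. Theorem \ref{thm:main} shows that (a) and the upper bound for $a+b$ are necessary, whereas the correct lower bound is $(2D-N)\delta-2\sigma$. Under the hypotheses of \cite{NS1} this number is negative, except when $D=N$ and $N\delta=2\sigma$. For $1<p=q<\infty$, for instance, the exact conditions are (a) and $|a+b|\le2\sigma$.

Without weights the answer is simpler. Restricted weak type $(p,q)$ means here the $L^p-L^{q,\infty}$ estimate for characteristic functions, with $L^{\infty,\infty}=L^\infty$.

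\begin{corollary}\label{cor:unw}
Put $N_*=d+\sum_{i}|2\alpha_i+1|$ and consider the condition
\begin{equation}\label{unw}
-\frac{2\sigma}N\le\frac1p-\frac1q\le\frac{2\sigma}{N_*}.
\end{equation}
Call $(p,q)$ exceptional if $\alpha\in[-1/2,\infty)^d$, $\delta=2\sigma/N$, and $p=1$ or $q=\infty$. With respect to $\mu_\alpha$, the operator $\I$ is
\begin{itemize}
\item[(i)] of strong type $(p,q)$ if and only if \eqref{unw} holds, its first inequality is strict, and $(p,q)$ is not exceptional;
\item[(ii)] of weak type $(p,q)$, $q<\infty$, if and only if \eqref{unw} holds;
\item[(iii)] of restricted weak type $(p,q)$ if and only if \eqref{unw} holds, with exclusion of the pair $(1,\infty)$ when it is exceptional.
\end{itemize}
\end{corollary}

For $d=1$, item (i) is \cite[Theorem 2.2]{NS3}, and the absolute values in $N_*$ account for the change of behavior at $\alpha=-1/2$ observed there. Item (ii) contains the weak type $(1,q)$ bound that was obtained in \cite[Section 5]{NS1} for half-integer $\alpha$ only.

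\section{Dyadic principle}\label{sec:dyad}

We call a weight $h$ on $\Rp$ \emph{of power type} if it is comparable to
\begin{equation}\label{model}
\prod_{\emptyset\ne J\subset\Omega}\big(\max_{i\in J}x_i\big)^{c_J}
\end{equation}
for some real $c_J$. Its \emph{order} along $S\subset\Omega$ is $h[S]=\sum_{J\subset S}c_J$; in particular $h[\emptyset]=0$. Equivalently, $h(x)\simeq t^{h[S]}$ when $x_i=t\le1$ for $i\in S$ and $x_i=1$ otherwise. For example, $h=\|x\|^a\prod_ix_i^{a_i}$ has $h[S]=\sum_{i\in S}a_i$ for $S\ne\Omega$, and $h[\Omega]=a+\sum_ia_i$.

Nothing below is affected by passing to comparable weights, so we assume that weights of power type are \emph{equal} to \eqref{model}. Put $S_t(x)=\{i:x_i<t\}$. Logarithmic differentiation of each factor in \eqref{model} gives
\begin{equation}\label{log}
h(x\vee R)=h(x\vee r)\exp\Big(\int_r^Rh[S_t(x)]\,\frac{dt}t\Big),\qquad0\le r\le R.
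\end{equation}

From now on $Q$ denotes a dyadic cube $r(n+(0,1]^d)$, where $r=r_Q\in2^{\mathbb Z}$ and $n\in\mathbb N^d$. We write $Q^*=3Q\cap\Rp$, where $3Q$ is the concentric triple, and $Q^\circ=r(n+(\frac12,1]^d)$. Let $\xi=\xi_Q$ be the point whose coordinate $\xi_i$ is the least element of $2^{\mathbb Z}$ not smaller than $r(n_i+1)$. Then $\xi_i\ge r$ and
\begin{equation}\label{geom}
x_i\vee r\simeq\xi_i\quad(x\in Q^*),\qquad Q^\circ\subset P(\xi):=\prod_i(\xi_i/2,\xi_i].
\end{equation}
Weights of power type are essentially constant on $P(\xi)$. We set $\tau_Q=r_Q\|\xi_Q\|_\infty$ and call $Q$ \emph{admissible} if $\tau_Q\le1$.

\begin{lemma}\label{lem:int}
Let $h$ be of power type.
\begin{itemize}
\item[(i)] If $|S|+h[S]>0$ for all $S\ne\emptyset$, then $\int_{Q^*}h\,dx\simeq\int_{Q^\circ}h\,dx\simeq r_Q^dh(\xi_Q)$, and for some $\varepsilon>0$
\begin{equation}\label{growth}
\Big(\frac Rr\Big)^\varepsilon\le\frac{R^dh(x\vee R)}{r^dh(x\vee r)}\le\Big(\frac Rr\Big)^{1/\varepsilon},\qquad0<r\le R.
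\end{equation}
Otherwise $h$ is not integrable on $(0,1]^d$.
\item[(ii)] If $h[S]\ge0$ for all $S$, then $h\lesssim h(\xi_Q)$ on $Q^*$. Otherwise $h$ is not essentially bounded on $(0,1]^d$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), choose $0<\varepsilon<1$ such that $h[S]\ge(\varepsilon-1)|S|$ for all $S$. By \eqref{log},
$$
h(x)\le h(x\vee r)\prod_i\max(1,r/x_i)^{1-\varepsilon}.
$$
Integrating over $Q^*$ and using \eqref{geom} we get the upper bound for the integrals. The lower bound follows from \eqref{geom}. Since $d+h[S]\ge\varepsilon d$, formula \eqref{log} gives \eqref{growth}, possibly with a smaller $\varepsilon$. The bound in (ii) is immediate from \eqref{log} and \eqref{geom}.

For the negative statements, let $\xi_i=2^{-j}$ for $i\in S\ne\emptyset$ and $\xi_i=1$ otherwise. The boxes $P(\xi)$, $j\in\mathbb N$, are disjoint and have volume $\simeq2^{-j|S|}$, and $h\simeq2^{-jh[S]}$ on them.
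\end{proof}

In case (i) the measure $d\nu=h\,dx$ is doubling on $\Rp$. Hence the maximal operator
$$
\M_\nu F(x)=\sup_{Q^*\ni x}\frac1{\nu(Q^*)}\int_{Q^*}|F|\,d\nu
$$
is of weak type $(1,1)$ and bounded on $L^p(d\nu)$, $p>1$.

Fix $\sigma>0$ and a measure $d\mu=w\,dx$, where $w$ is of power type and
$$
N_S:=|S|+w[S]>0\quad\text{for all }S\ne\emptyset.
$$
Put $V(x,r)=r^dw(x\vee r)$ and $\lambda_Q=r_Q^{2\sigma}/\mu(Q)$. We consider operators $Tf=\int K(\cdot,y)f(y)\,d\mu(y)$ whose kernels satisfy, for every fixed $M>0$,
\begin{equation}\label{kernel}
\sum_{\tau_Q\le1}\lambda_Q\chi_Q(x)\chi_Q(y)\lesssim K(x,y)\lesssim
\sum_Q\frac{\lambda_Q}{(1+\tau_Q)^M}\chi_{Q^*}(x)\chi_{Q^*}(y).
\end{equation}
The next result shows how such kernels arise.

\begin{propo}\label{pro:heat}
Let $\Theta_t=\|x-y\|^2/\sinh2t+\tanh(t)(\|x\|^2+\|y\|^2)$. Suppose that for some $c_1,c_2>0$
\begin{equation}\label{gauss}
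\frac{\exp(-c_1\Theta_t)}{V(x,\sqrt{\sinh2t})}\lesssim G_t(x,y)\lesssim\frac{\exp(-c_2\Theta_t)}{V(x,\sqrt{\sinh2t})},\qquad t>0,\quad x,y\in\Rp.
\end{equation}
Then $K=\int_0^\infty G_t\,t^{\sigma-1}dt$ satisfies \eqref{kernel}.
\end{propo}

\begin{proof}
If $Q$ is admissible, then $r=r_Q\le1$. For $x,y\in Q$ and $t\in(r^2/4,r^2]$ we have $\Theta_t\lesssim1$, so $G_t(x,y)\gtrsim1/\mu(Q)$. These intervals of $t$ are disjoint for different $r$, and the lower bound follows.

For dyadic $r\le1$, the same interval of $t$ contributes to $K(x,y)$ at most a constant times
\begin{equation}\label{piece}
\frac{r^{2\sigma}}{V(x,r)}\exp\Big(-c\frac{\|x-y\|^2}{r^2}-cr^2\|x\|^2\Big).
\end{equation}
By \eqref{growth}, the range $t>1$ contributes $\lesssim V(x,1)^{-1}\exp(-c\|x\|^2-c\|y\|^2)$. This is controlled by \eqref{piece} with $r=1$ and a smaller $c$.

Let $j\ge0$ be the least integer with $\|x-y\|_\infty\le2^jr$, and let $Q\ni x$ have side $2^jr$. Then
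$$
y\in Q^*,\qquad\mu(Q)\lesssim2^{j/\varepsilon}V(x,r),\qquad1+\tau_Q\lesssim4^j(1+r\|x\|).
$$
The exponential in \eqref{piece} is $\lesssim\exp(-c4^{j-1}-cr^2\|x\|^2)$. So \eqref{piece} is $\lesssim2^{-j}(1+\tau_Q)^{-M}\lambda_Q$. A given $Q$ occurs at most once for each $j$, and summation over $r$ finishes the proof.
\end{proof}

Let $u,v$ be weights of power type. We study the estimate
\begin{equation}\label{strong}
\|v^{-1}Tf\|_{L^q(d\mu)}\lesssim\|uf\|_{L^p(d\mu)}
\end{equation}
and, when $q<\infty$, its weak form
\begin{equation}\label{weak}
\|Tf\|_{L^{q,\infty}(d\omega)}\lesssim\|uf\|_{L^p(d\mu)},\qquad d\omega=v^{-q}d\mu.
\end{equation}
For $S\subset\Omega$ define
\begin{equation}\label{eta}
\eta_S=2\sigma-\delta N_S-\delta_+(d-|S|)-u[S]-v[S],\qquad\eta=\eta_\Omega,\qquad\gamma_S=\eta_S-\frac\eta2,
\end{equation}
and, when $q<\infty$,
$$
\kappa_S=N_S-qv[S]-\tfrac12\big(N_\Omega-qv[\Omega]\big).
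$$
We call $S$ \emph{critical} if $\gamma_S=0$. The following conditions will be used.
\begin{itemize}
\item[(A)] For all $S\ne\emptyset$: $u[S]<N_S/p'$ (replaced by $u[S]\le0$ if $p=1$) and $v[S]<N_S/q$ (replaced by $v[S]\le0$ if $q=\infty$).
\item[(B)] $\gamma_S\ge0$ for all $S\subset\Omega$. Equivalently, $0\le\eta\le2\eta_S$ for all $S$.
\item[(C1)] If $q<p$, then no set is critical.
\item[(C2)] If $p=1$ or $q=\infty$, then for every $S\subset\Omega$ with $\eta_S=0$ either $p=1$ and $u[S]<0$, or $q=\infty$ and $v[S]<0$.
\item[(W)] If $q<p$, then no critical set is properly contained in another one, and $\kappa_S\ne0$ for every critical $S$.
\end{itemize}

\begin{theor}[Dyadic principle]\label{thm:dyad}
Assume that $K$ satisfies \eqref{kernel}, and let $1\le p,q\le\infty$.
\begin{itemize}
\item[(i)] Estimate \eqref{strong} holds if and only if {\rm(A)}, {\rm(B)}, {\rm(C1)} and {\rm(C2)} hold.
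\item[(ii)] For $q<\infty$, estimate \eqref{weak} holds if and only if {\rm(A)}, {\rm(B)} and {\rm(W)} hold.
\end{itemize}
\end{theor}

\section{Proofs of the main results}\label{sec:proof}

Since $K\ge0$, we may assume that $f\ge0$. We write $F=uf$, and $\|\cdot\|_p$ for the norm in $L^p(d\mu)$. Note that \eqref{kernel} is preserved by transposition of $K$, and that the conditions in (i) are invariant under the substitution $(p,q,u,v)\mapsto(q',p',v,u)$. Thus duality may be used in the proof of (i).

The contribution of a cube will be measured by
$$
A_Q=\frac{r_Q^{2\sigma}\mu(Q)^{-\delta}}{u(\xi_Q)v(\xi_Q)}.
$$
To compute it, put $h=uvw^\delta(x_1\cdots x_d)^{\delta-\delta_+}$ and $\Phi(x,r)=r^{2\sigma-d\delta_+}/h(x\vee r)$. By Lemma \ref{lem:int} and \eqref{geom},
\begin{equation}\label{AQ}
A_Q\simeq\Phi(x,r)\prod_i(\xi_i/r)^{\delta-\delta_+},\qquad x\in Q^*,\quad r=r_Q,\quad\xi=\xi_Q.
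\end{equation}
The product equals $1$ if $p\le q$. Since $2\sigma-d\delta_+-h[S]=\eta_S$, formula \eqref{log} gives
\begin{equation}\label{Phi}
\Phi(x,r)=R^\eta\exp\Big(-\int_r^R\eta_{S_t(x)}\frac{dt}t\Big),\qquad R\ge\max(r,\|x\|_\infty).
\end{equation}

We call $(r_Q,\xi_Q)$ the \emph{type} of $Q$. There are $\simeq\prod_i(\xi_i/r)$ cubes of type $(r,\xi)$. Take a permutation $\pi$ with $\xi_{\pi(1)}\le\dots\le\xi_{\pi(d)}$, put $\xi_{\pi(0)}=r$, and consider the chain $S^k=\{\pi(1),\dots,\pi(k)\}$, $0\le k\le d$. Define integers $m_k$ by
$$
2^{m_k}=\xi_{\pi(k+1)}/\xi_{\pi(k)}\quad(0\le k<d),\qquad2^{-m_d}=r\|\xi\|_\infty .
$$
For fixed $\pi$, the types correspond bijectively to the vectors $m\in\mathbb N^d\times\mathbb Z$ with even sum of coordinates. Admissible types are those with $m_d\ge0$. We have $\|\xi\|_\infty^2=2^{m_0+\dots+m_{d-1}-m_d}$. Therefore \eqref{Phi}, and \eqref{log} applied to the weight $v^{-q}wx_1\cdots x_d$, give
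\begin{equation}\label{linear}
\Phi(\xi,r)=2^{-\sum_{k=0}^d\gamma_{S^k}m_k},\qquad
\omega(P(\xi))\simeq2^{-\sum_{k=0}^d\kappa_{S^k}m_k}.
\end{equation}
The second relation is meant for $q<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:dyad}, necessity]
Assume \eqref{weak} if $q<\infty$, and \eqref{strong} if $q=\infty$.

\emph{Condition} (A). The cube $Q_0=(0,1]^d$ is admissible, so $Tf\gtrsim\chi_{Q_0}\int_{Q_0}f\,d\mu$. Hence $v^{-1}\in L^q(Q_0,d\mu)$ and $u^{-1}\in L^{p'}(Q_0,d\mu)$. By Lemma \ref{lem:int} this is (A).

\emph{Condition} (B). If $Q$ is admissible, then $T\chi_{Q^\circ}\gtrsim r_Q^{2\sigma}$ on $Q$. For $p\le q$, testing on $\chi_{Q^\circ}$ gives $\Phi(\xi_Q,r_Q)\simeq A_Q\lesssim1$.

For $q<p$, let $(r,\xi)$ be an admissible type and let $E$ be the union of the sets $Q^\circ$ over all cubes of this type. Then $E\subset P(\xi)$, and the two sets have comparable volumes. The function $f_{r,\xi}=r^{-2\sigma}\omega(E)^{-1/q}\chi_E$ satisfies
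\begin{equation}\label{test}
Tf_{r,\xi}\gtrsim\omega(E)^{-1/q}\ \text{ on }E,\qquad\|uf_{r,\xi}\|_p\simeq1/\Phi(\xi,r).
\end{equation}
So again $\Phi(\xi,r)\lesssim1$.

Given $S$, choose $\pi$ with $S^l=S$, $l=|S|$, and consider the types with
\begin{equation}\label{ray}
m_l\in2\mathbb N,\qquad m_k=0\quad(k\ne l).
\end{equation}
Now \eqref{linear} shows that $\gamma_S\ge0$.

\emph{Conditions} (C1) \emph{and} (W). Let $q<p$, and let $\mathcal P$ be a finite family of admissible types with $\Phi(\xi,r)=1$. Since $\Phi(\xi,r)=r^{2\sigma}/h(\xi)$, different members have different $\xi$, and so their sets $E$ are disjoint. Put $f=\sum_{\mathcal P}f_{r,\xi}$. By \eqref{test}, estimate \eqref{strong} implies
\begin{equation}\label{count}
(\#\mathcal P)^{1/q}\lesssim(\#\mathcal P)^{1/p},\qquad\text{that is}\quad\#\mathcal P\lesssim1.
\end{equation}
If $S$ is critical, the types \eqref{ray} contradict this. Hence \eqref{strong} implies (C1).

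The weak estimate \eqref{weak} still implies \eqref{count}, provided that the numbers $\omega(P(\xi))$, $(r,\xi)\in\mathcal P$, are all comparable. If $S$ is critical and $\kappa_S=0$, the types \eqref{ray} again give a contradiction. Suppose that $S\subsetneq S'$ are both critical. Choose $\pi$ with $S^l=S$ and $S^{l'}=S'$. Let $m_l,m_{l'}\in\{2,4,\dots,2L\}$, with the other $m_k$ equal to $0$. These $L^2$ types have $\Phi=1$, and the values of $\kappa_Sm_l+\kappa_{S'}m_{l'}$ lie in an interval of length $O(L)$. Thus $\gtrsim L$ of them lie in an interval of length one, contradicting \eqref{count} for large $L$. This proves (W).

\emph{Condition} (C2). Suppose that it fails for some $S$. By duality we may assume that $p=1$. Then $\eta_S=u[S]=0$, and also $v[S]=0$ if $q=\infty$. Let $z_i=0$ for $i\in S$ and $z_i=1/2$ otherwise. The cubes $Q_j=z+(0,2^{-j}]^d$, $j\ge1$, are admissible and nested, and the sets $Q_j^\circ$ are disjoint. The coordinates of $\xi_{Q_j}$ equal $2^{-j}$ on $S$ and $1$ off $S$. Hence $u(\xi_{Q_j})=1$ and, by \eqref{AQ} and \eqref{Phi}, $A_{Q_j}\simeq1$.

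For $f=\chi_{Q_n^\circ}/\mu(Q_n^\circ)$ we have $\|uf\|_1\simeq1$ and $Tf\gtrsim\sum_{j\le n}\lambda_{Q_j}\chi_{Q_j}$. If $q<\infty$, then $\|v^{-1}\lambda_{Q_j}\chi_{Q_j^\circ}\|_q\simeq A_{Q_j}\simeq1$, so $\|v^{-1}Tf\|_q\gtrsim n^{1/q}$. If $q=\infty$, then $\lambda_{Q_j}\simeq1$, and $v\simeq1$ on $Q_n^\circ$, so $\|v^{-1}Tf\|_{L^\infty}\gtrsim n$. In both cases \eqref{strong} fails.
\end{proof}

For the converse we need two summation lemmas. The first is Hedberg's argument \cite{Hed}.

\begin{lemma}\label{lem:hed}
Let $d\nu=h\,dx$ with $h$ as in Lemma \ref{lem:int}\,{\rm(i)}, and let $1\le p_1\le p<q<\infty$. For $F\ge0$ put $F_Q=(\nu(Q^*)^{-1}\int_{Q^*}F^{p_1}d\nu)^{1/p_1}$ and $F^*=(\M_\nu F^{p_1})^{1/p_1}$. Then
$$
\sum_{Q^*\ni x}\nu(Q)^\delta F_Q\lesssim\|F\|_{L^p(d\nu)}^{1-p/q}F^*(x)^{p/q}.
$$
\end{lemma}

\begin{proof}
We have $F_Q\le\min(F^*(x),\nu(Q)^{-1/p}\|F\|_{L^p(d\nu)})$. The sum contains at most $3^d$ cubes of each size, and their measures grow geometrically, by \eqref{growth}. Splitting according to whether $\nu(Q)\le\Lambda$ gives the bound $\Lambda^\delta F^*(x)+\Lambda^{-1/q}\|F\|_{L^p(d\nu)}$. It remains to optimize in $\Lambda$.
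\end{proof}

\begin{lemma}\label{lem:chain}
Let $\phi_S,\psi_S\ge0$ satisfy $\phi_\Omega=\psi_\emptyset=0$ and $\phi_S+\psi_S>0$ for all $S\subset\Omega$. Then
$$
\sup_{y\in\Rp}\sum_{r\in2^{\mathbb Z}}\exp\Big(-\int_r^\infty\phi_{S_t(y)}\frac{dt}t-\int_0^r\psi_{S_t(y)}\frac{dt}t\Big)<\infty.
$$
\end{lemma}

\begin{proof}
The half-line splits into at most $d+1$ intervals, with endpoints $t_1<t_2$, on each of which $S_t(y)$ is a fixed set $S$. Consider the terms with $r$ in one such interval. If $\phi_S>0$, then $S\ne\Omega$, so $t_2<\infty$, and these terms are at most $(r/t_2)^{\phi_S}$. If $\psi_S>0$, then $S\ne\emptyset$, so $t_1>0$, and they are at most $(t_1/r)^{\psi_S}$. Either way they are dominated by a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyad}, sufficiency]
Assume (A) and (B), and fix $M=1+\eta/2$. Then $Tf\lesssim\sum_Q(1+\tau_Q)^{-M}T_Qf$, where $T_Qf=\lambda_Q\chi_{Q^*}\int_{Q^*}f\,d\mu$. By (A) and Lemma \ref{lem:int},
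$$
\|u^{-1}\chi_{Q^*}\|_{p'}\simeq\frac{\mu(Q)^{1/p'}}{u(\xi_Q)},\qquad
B_Q:=\|v^{-1}\chi_{Q^*}\|_q\simeq\frac{\mu(Q)^{1/q}}{v(\xi_Q)}.
$$
H\"older's inequality gives
\begin{equation}\label{TQ}
T_Qf\lesssim A_QB_Q^{-1}\|F\chi_{Q^*}\|_p\,\chi_{Q^*}.
\end{equation}
If $q<\infty$, then Lemma \ref{lem:int}\,(i) applies to the density of $\omega$, and $B_Q\simeq\omega(Q)^{1/q}$.

\smallskip
\noindent\textbf{Case 1: $q<p$.}
Normalize $\|F\|_p=1$. Let $U_{r,\xi}$ be the sum of the functions $T_Qf$ over all cubes of type $(r,\xi)$, divided by $\Phi(\xi,r)$. Put $W_\xi=\omega(P(\xi))$. If $n$ is the number of these cubes, then each of them has $\omega(Q)\simeq W_\xi/n$ and $A_Q\simeq\Phi(\xi,r)n^\delta$. The sets $Q^*$ have bounded overlap, so \eqref{TQ} gives
\begin{equation}\label{block}
\|U_{r,\xi}\|_{L^p(d\omega)}\lesssim W_\xi^{\delta},\qquad\omega(\{U_{r,\xi}\ne0\})\lesssim W_\xi.
\end{equation}
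By H\"older's inequality, $\|U_{r,\xi}\|_{L^q(d\omega)}\lesssim1$.

We have $Tf\lesssim\sum_{r,\xi}\Psi_{r,\xi}U_{r,\xi}$, where $\Psi_{r,\xi}=(1+r\|\xi\|_\infty)^{-M}\Phi(\xi,r)$. It suffices to consider the types belonging to one permutation $\pi$. By \eqref{linear} and the choice of $M$,
\begin{equation}\label{Psi}
\log_2\Psi_{r,\xi}\le-\sum_{k=0}^d\gamma_{S^k}\max(m_k,0)-\max(-m_d,0).
\end{equation}
If the chain $(S^k)$ contains no critical set, then $\sum\Psi_{r,\xi}<\infty$ and we get a bound in $L^q(d\omega)$. In particular, (C1) implies \eqref{strong}.

Now assume (W), and let $S^l$ be the only critical set in the chain. If $l=d$, discard the types with $m_d<0$, over which $\Psi_{r,\xi}$ is summable. Group the remaining types according to $m'=(m_k)_{k\ne l}$, and let $H_{m'}$ be the sum of the $U_{r,\xi}$ over one group. By \eqref{Psi}, in this group $\Psi_{r,\xi}\le2^{-\varepsilon\|m'\|}$, with a fixed $\varepsilon>0$. By \eqref{linear}, the numbers $W_\xi$ in the group are comparable to the terms of a geometric progression with ratio $4^{-\kappa_{S^l}}\ne1$.

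Let $\Lambda>0$. By \eqref{block}, the terms of $H_{m'}$ with $W_\xi\le\Lambda$ vanish outside a set of $\omega$-measure $\lesssim\Lambda$. The sum of the other terms has norm at most $C\Lambda^\delta$ in $L^p(d\omega)$, since $\delta<0$. So it exceeds $2C\Lambda^{-1/q}$ only on a set of $\omega$-measure at most $\Lambda$. As $\Lambda$ is arbitrary, $\|H_{m'}\|_{L^{q,\infty}(d\omega)}\lesssim1$ uniformly in $m'$. Finally, with a suitable $c>0$ and for all $s>0$,
$$
\omega\Big(\Big\{\sum_{m'}2^{-\varepsilon\|m'\|}H_{m'}>s\Big\}\Big)
\le\sum_{m'}\omega\big(\{H_{m'}>cs2^{\varepsilon\|m'\|/2}\}\big)\lesssim s^{-q}.
$$
This proves \eqref{weak}.

\smallskip
\noindent\textbf{Case 2: $p\le q$ and $\eta>0$.}
By \eqref{AQ}, \eqref{linear} and (B), $A_Q\lesssim\tau_Q^{\eta/2}$. If $x\in Q^*$, then $\tau_Q\simeq r_Q\max(r_Q,\|x\|_\infty)$, and this expression at least doubles when $r_Q$ doubles. So the sets $Q^*$ with $\tau_Q=2^j$ have bounded overlap, uniformly in $j\in\mathbb Z$. By \eqref{TQ} and the inclusion $\ell^p\subset\ell^q$,
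$$
\Big\|v^{-1}\sum_{\tau_Q=2^j}T_Qf\Big\|_q\lesssim2^{j\eta/2}\|F\|_p.
$$
Since $\sum_j2^{j\eta/2}(1+2^j)^{-M}<\infty$, we obtain \eqref{strong}.

\smallskip
\noindent\textbf{Case 3: $p\le q$ and $\eta=0$.}
We estimate the larger operator $T_0=\sum_QT_Q$. All $\eta_S$ are nonnegative, and
\begin{equation}\label{crit}
A_Q\simeq\Phi(x,r_Q)=\exp\Big(-\int_{r_Q}^\infty\eta_{S_t(x)}\frac{dt}t\Big)\le1,\qquad x\in Q^*.
\end{equation}
If $p=q$, then $\eta_\emptyset=2\sigma$. For $x\in Q^\circ$ we have $r_Q<2\min_ix_i$, and \eqref{crit} gives $A_Q\lesssim(r_Q/\min_ix_i)^{2\sigma}$. Therefore
\begin{equation}\label{pack}
\sum_QA_Q\chi_{Q^\circ}\lesssim1\qquad\text{when }p=q.
\end{equation}

\emph{Strong type for $1<p\le q<\infty$.} Choose $1<p_1<p$ and $1<q_1<q'$ such that $u[S]<N_S/p_1'$ and $v[S]<N_S/q_1'$ for all $S\ne\emptyset$. Take $0\le H\in L^{q'}(d\mu)$. Define $F_Q,F^*$ as in Lemma \ref{lem:hed} with $\nu=\mu$, and $H_Q,H^*$ in the same way with $q_1$ in place of $p_1$. Then $\|F^*\|_p\lesssim\|F\|_p$ and $\|H^*\|_{q'}\lesssim\|H\|_{q'}$. By H\"older's inequality and Lemma \ref{lem:int}, $\int_{Q^*}f\,d\mu\lesssim\mu(Q)F_Q/u(\xi_Q)$, and similarly for $v^{-1}H$. Hence
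$$
\int v^{-1}T_0f\cdot H\,d\mu\lesssim\sum_QA_Q\,\mu(Q)^{1+\delta}F_QH_Q.
$$
If $p=q$, the right-hand side is $\lesssim\int F^*H^*d\mu$, by \eqref{pack} and $\mu(Q)\simeq\mu(Q^\circ)$. If $p<q$, it is $\lesssim\|F\|_p^{1-p/q}\int(F^*)^{p/q}H^*d\mu$, by \eqref{crit} and Lemma \ref{lem:hed}. Both expressions are $\lesssim\|F\|_p\|H\|_{q'}$.

\emph{Strong type for $p=1$, $q<\infty$, under} (C2). By Minkowski's inequality it suffices to bound, uniformly in $y$,
$$
\frac1{u(y)}\sum_{Q^*\ni y}\lambda_QB_Q\simeq\sum_{r\in2^{\mathbb Z}}\Phi(y,r)\frac{u(y\vee r)}{u(y)}.
$$
In view of \eqref{log} and \eqref{crit}, this is done by Lemma \ref{lem:chain} with $\phi_S=\eta_S$ and $\psi_S=-u[S]$. The case $p>1$, $q=\infty$ follows by duality.

\emph{Strong type for $p=1$, $q=\infty$, under} (C2). We must bound the kernel of $T_0$ by $Cu(y)v(x)$. Put $s=\|x-y\|_\infty$ and $z=x\vee s$. The orders of $u$ and $v$ are nonpositive, and $y\vee s\simeq z$ coordinatewise. So \eqref{log} gives $u(y)v(x)\gtrsim(uv)(z)$. If $x,y\in Q^*$, then $s\le3r_Q$, and hence $z\vee r_Q\simeq\xi_Q$. Since now $\lambda_Q=A_Q(uv)(\xi_Q)$, we get
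$$
\frac1{u(y)v(x)}\sum_{Q^*\ni x,y}\lambda_Q\lesssim\sum_{r\in2^{\mathbb Z}}\Phi(z,r)\frac{(uv)(z\vee r)}{(uv)(z)}.
$$
Lemma \ref{lem:chain} applies with $\phi_S=\eta_S$ and $\psi_S=-u[S]-v[S]$.

\emph{Weak type.} Only $p=1$ remains, and (C2) is no longer assumed. Put $\varphi=Fv^q$, so that $\varphi\,d\omega=F\,d\mu$. Let $\varphi_Q$ be the $\omega$-average of $\varphi$ over $Q^*$. By \eqref{TQ},
$$
T_0f\lesssim\sum_QA_Q\,\omega(Q)^{1-1/q}\varphi_Q\chi_{Q^*}.
$$
If $q>1$, then \eqref{crit} and Lemma \ref{lem:hed} give $T_0f\lesssim\|F\|_1^{1-1/q}(\M_\omega\varphi)^{1/q}$. So \eqref{weak} follows from the weak type $(1,1)$ of $\M_\omega$.

For $q=1$ we argue as in \cite{CCDO}. Let $E\subset\{T_0f>s\}$ with $0<\omega(E)<\infty$. Put $\Lambda=C\|F\|_1/\omega(E)$, with $C$ so large that $E'=E\cap\{\M_\omega\varphi\le\Lambda\}$ has at least half the measure of $E$. If $Q^*$ meets $E'$, then $\varphi_Q\le\Lambda$. Using \eqref{pack} and $\omega(Q^*)\simeq\omega(Q^\circ)$ we obtain
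\begin{align*}
s\,\omega(E)&\lesssim\sum_QA_Q\min(\Lambda,\varphi_Q)\,\omega(E\cap Q^*)
\lesssim\int\min(\Lambda,\M_\omega\varphi)\,\M_\omega\chi_E\,d\omega\\
&\lesssim\|\min(\Lambda,\M_\omega\varphi)\|_{L^2(d\omega)}\,\omega(E)^{1/2}
\lesssim\big(\Lambda\|F\|_1\,\omega(E)\big)^{1/2}\simeq\|F\|_1.
\end{align*}
The last inequality uses once more the weak type $(1,1)$ of $\M_\omega$. This proves \eqref{weak}, and with it the theorem.
\end{proof}

We now specialize to radial weights.

\begin{propo}\label{pro:rad}
Let $K$ satisfy \eqref{kernel}, and let $u=\|x\|^a$, $v=\|x\|^b$. Put $N=N_\Omega$ and $D=d+\max_{S\subsetneq\Omega}w[S]$. Then \eqref{strong} is equivalent to {\rm(a)--(c)} of Theorem \ref{thm:main}, and \eqref{weak} is equivalent to {\rm(a)} and \eqref{range}.
\end{propo}

\begin{proof}
Here $u[S]=v[S]=0$ for $S\ne\Omega$, so (A) is (a). We have $\eta=2\sigma-N\delta-a-b$ and, for $S\ne\Omega$,
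$$
\eta_S=2\sigma-\delta(d+w[S])\quad\text{if }p\le q,\qquad\eta_S=2\sigma+|\delta|N_S\quad\text{if }q<p.
$$
The least of these numbers is $2\sigma-D\delta_+$. Hence (B) is \eqref{range}, and (B) together with (C1) is (b). Under (B), the equality $\eta_S=0$ forces $\eta=0$, and so (C2) is (c).

If $q<p$, then under (B) only $\emptyset$ (when $\eta=4\sigma$) and $\Omega$ (when $\eta=0$) can be critical, and not both at once. Moreover, $\kappa_\Omega=-\kappa_\emptyset=(N-qb)/2>0$ by (a). Thus (W) holds automatically.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}]
Take $w=\prod_ix_i^{2\alpha_i+1}$. Then $N_S=\sum_{i\in S}(2\alpha_i+2)>0$ for $S\ne\emptyset$, and the numbers $N,D$ of Proposition \ref{pro:rad} are those in \eqref{ND}. By Proposition \ref{pro:heat}, it remains to check \eqref{gauss}.

For $\nu>-1$ and $z>0$ one has $I_\nu(z)\simeq z^\nu(1+z)^{-\nu-1/2}e^z$, see \cite[Section 5.16]{Leb}. Put $s=\sinh2t$. Since $\coth2t=1/s+\tanh t$, formula \eqref{heat} gives
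$$
G_t^\alpha(x,y)\simeq s^{-d/2}\exp\Big(-\frac{\|x-y\|^2}{2s}-\frac{\tanh t}2\big(\|x\|^2+\|y\|^2\big)\Big)\prod_i(s+x_iy_i)^{-\alpha_i-1/2}.
$$
Distinguishing whether or not $|x_i-y_i|\le x_i/2$, we see that
$$
\Big(1+\frac{|x_i-y_i|}{\sqrt s}\Big)^{-2}\lesssim\frac{s+x_iy_i}{(x_i\vee\sqrt s)^2}\lesssim\Big(1+\frac{|x_i-y_i|}{\sqrt s}\Big)^2.
$$
These polynomial factors are absorbed by the Gaussian, and \eqref{gauss} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unw}]
If $\alpha\in[-1/2,\infty)^d$, then $D\le N=N_*$. Otherwise $D=d+\sum_i\max(2\alpha_i+1,0)$ and $2D-N=N_*>N$. So for $a=b=0$ condition \eqref{range} becomes \eqref{unw}, and (c) excludes exactly the exceptional pairs. This gives (i) and (ii).

The necessity of (B), and of (C2) for $(p,q)=(1,\infty)$, was proved by testing on multiples of characteristic functions. Hence the conditions in (iii) are necessary. Their sufficiency follows from (i) and (ii), unless $1<p<q=\infty$. In that case $\I$ is of weak type $(1,p')$, by (ii). Thus for $g\ge0$
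$$
\int g\,\I\chi_E\,d\mu_\alpha=\int_E\I g\,d\mu_\alpha\lesssim\mu_\alpha(E)^{1/p}\|g\|_{L^1(d\mu_\alpha)},
$$
which is the restricted weak type $(p,\infty)$.
\end{proof}

\section{Laguerre function expansions of Hermite type}\label{sec:herm}

Let $w=\prod_ix_i^{2\alpha_i+1}$. The functions $w^{1/2}\ell_k^\alpha$ form an orthonormal basis of $L^2(\Rp,dx)$ consisting of eigenfunctions of $-\Delta+\|x\|^2+\sum_i(\alpha_i^2-\frac14)x_i^{-2}$. The associated potential operator is $\I_Hf=w^{1/2}\I(w^{-1/2}f)$, see \cite[Section 4]{NS1}. Radial weights for $\I_H$ correspond to non-radial weights for $\I$, and these are covered by the dyadic principle.

\begin{theor}\label{thm:H}
Let $\alpha\in(-1,\infty)^d$, $\sigma>0$, $1\le p,q\le\infty$ and $a,b\in\mathbb R$. The estimate
$$
\big\|\|x\|^{-b}\I_Hf\big\|_{L^q(\Rp,dx)}\lesssim\big\|\|x\|^af\big\|_{L^p(\Rp,dx)}
$$
holds if and only if the following three conditions are satisfied.
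\begin{itemize}
\item[(a)] $a<|\alpha|+\frac d2+\frac d{p'}$ and $b<|\alpha|+\frac d2+\frac dq$. If $d\ge2$, then also $\alpha_i+\frac12>-\frac1{p'}$ and $\alpha_i+\frac12>-\frac1q$ for all $i$. Equality is allowed in the inequalities involving $p'$ if $p=1$, and in those involving $q$ if $q=\infty$.
\item[(b)] $2d\delta_+-2\sigma\le a+b+d\delta\le2\sigma$, and both inequalities are strict if $q<p$.
\item[(c)] If $a+b+d\delta=2\sigma$ and $p=1$ or $q=\infty$, then $d\delta<2\sigma$ and, moreover, either $p=1$ and $a<|\alpha|+\frac d2$, or $q=\infty$ and $b<|\alpha|+\frac d2$.
\end{itemize}
\end{theor}

\begin{proof}
The estimate is equivalent to \eqref{strong} for $T=\I$, with
$$
u=\|x\|^aw^{1/2-1/p},\qquad v=\|x\|^bw^{1/q-1/2}.
$$
The inequality $u[S]<N_S/p'$ says that $\sum_{i\in S}(\alpha_i+\frac12+\frac1{p'})$ exceeds $0$ when $S\ne\Omega$, and exceeds $a$ when $S=\Omega$. The same holds for $v$, with $q,b$ in place of $p',a$. So (A) is (a).

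In \eqref{eta} the terms involving $w$ cancel. We get $\eta=2\sigma-d\delta-a-b$, and $\eta_S=2\sigma-\delta|S|-\delta_+(d-|S|)$ for $S\ne\Omega$. The least of the latter numbers is $\eta_\emptyset=2\sigma-d\delta_+$. So (B) together with (C1) is (b).

Finally, let $\eta=0$, and $p=1$ or $q=\infty$. All proper subsets have $\eta_S=\eta_\emptyset$, and (C2) for $S=\emptyset$ requires this number to be positive. For $S=\Omega$, (C2) gives the rest of (c).
\end{proof}

This contains \cite[Theorem 3.3 and Proposition 7.1]{NS1}, two sufficient conditions neither of which implies the other. For $d=1$ and $a=b=0$ it reduces to \cite[Theorem 2.3]{NS3}.

\section{Negative powers of the Dunkl harmonic oscillator}\label{sec:dunkl}

Let $\mathcal R$ be a reduced root system in $\R$, with positive roots $\mathcal R_+$ and reflection group $\mathcal G$. Let $k\ge0$ be a $\mathcal G$-invariant function on $\mathcal R$, and $\Delta_k$ the associated Dunkl Laplacian. The natural measure is $dw_k=\prod_{\beta\in\mathcal R_+}|\langle\beta,x\rangle|^{2k(\beta)}dx$. We need two known facts about the heat kernel $h_t$ of $\Delta_k$.

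First, by R\"osler's Mehler formula \cite{Ro} (see also \cite[Section 3]{Hej}), the heat kernel of $-\Delta_k+\|x\|^2$ is
\begin{equation}\label{mehler}
G_t^k(x,y)=h_{\sinh(2t)/2}(x,y)\exp\Big(-\frac{\tanh t}2\big(\|x\|^2+\|y\|^2\big)\Big).
\end{equation}
Second, Anker, Dziuba\'nski and Hejna \cite[Sections 3 and 4]{ADH} proved that
\begin{equation}\label{adh}
\frac{\exp(-c_1\|x-y\|^2/t)}{w_k(B(x,\sqrt t))}\lesssim h_t(x,y)\lesssim
\frac{\exp(-c_2\min_{g\in\mathcal G}\|x-gy\|^2/t)}{w_k(B(x,\sqrt t))},
\end{equation}
where $w_k(B(x,r))\simeq r^d\prod_{\beta\in\mathcal R_+}(|\langle\beta,x\rangle|+r)^{2k(\beta)}$.

Let $\mathcal I_k^\sigma$ be the operator with kernel $\mathcal K_k^\sigma=\Gamma(\sigma)^{-1}\int_0^\infty G_t^k\,t^{\sigma-1}dt$ with respect to $w_k$. Put
\begin{equation}\label{NDk}
N=d+2\sum_{\beta\in\mathcal R_+}k(\beta),\qquad
D=d+2\max_{x\ne0}\sum_{\beta\in\mathcal R_+,\,\beta\perp x}k(\beta).
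\end{equation}

\begin{theor}\label{thm:dunkl}
For every root system and every $k\ge0$, Theorems \ref{thm:main} and \ref{thm:weak} hold with $\I$ and $(\Rp,\mu_\alpha)$ replaced by $\mathcal I_k^\sigma$ and $(\R,w_k)$, and with $N,D$ given by \eqref{NDk}.
\end{theor}

\begin{proof}
We may assume that $\mathcal R$ spans $\R$. Otherwise we add to it an orthogonal basis of $\mathcal R^\perp$ and the opposite vectors, with multiplicity $0$. This changes none of $\Delta_k$, $w_k$, $N$, $D$.

The simple roots $\beta_1,\dots,\beta_d$ now form a basis, and the coordinates $z_i=\langle\beta_i,x\rangle$ identify the open Weyl chamber $\mathcal C$ with $\Rp$. Each $\beta\in\mathcal R_+$ is a combination, with positive coefficients, of the $\beta_i$ with $i$ in some set $J(\beta)$. So $\langle\beta,x\rangle\simeq\max_{i\in J(\beta)}z_i$ on $\mathcal C$. Thus the density of $w_k$ becomes a weight $w$ of power type, with
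$$
w[S]=2\sum_{J(\beta)\subset S}k(\beta)\ge0,\qquad w_k(B(x,r))\simeq V(z,r).
$$
Every $x\ne0$ is conjugate to a point of $\overline{\mathcal C}$ whose vanishing coordinates form a set $S\ne\Omega$, and every such $S$ occurs. That point is orthogonal to $\beta$ exactly when $J(\beta)\subset S$. Hence \eqref{NDk} gives the numbers $N,D$ of Proposition \ref{pro:rad}.

For $x,y\in\mathcal C$ we have $\min_g\|x-gy\|=\|x-y\|$. Indeed, a point of the orbit of $y$ other than $y$ lies on the negative side of some wall of $\mathcal C$, and reflecting it in that wall brings it closer to $x$. By \eqref{mehler}, \eqref{adh} and Proposition \ref{pro:heat}, both kernels
$$
\mathcal K_k^\sigma(x,y)\qquad\text{and}\qquad\sum_{g,g'\in\mathcal G}\mathcal K_k^\sigma(gx,g'y),\qquad x,y\in\mathcal C,
$$
satisfy \eqref{kernel} in the coordinates $z$. For $\mathcal G$-invariant weights, a strong or weak estimate for $\mathcal I_k^\sigma$ implies the same estimate for the first kernel, and it follows from the same estimate for the second. Since $\|z\|\simeq\|x\|$, Proposition \ref{pro:rad} completes the proof.
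\end{proof}

The corresponding results of \cite[Section 6]{NS1} are sufficient conditions for the group $\mathbb Z_2^d$. For that group negative multiplicities can be included too. For every $\alpha\in(-1,\infty)^d$ the Dunkl--Laguerre heat kernel is bounded in modulus by a constant times $G_t^\alpha$ evaluated at $(|x_i|)_i$, $(|y_i|)_i$, and it is comparable to $G_t^\alpha$ on $\Rp\times\Rp$. This follows by taking products of the one-dimensional bounds in \cite[Section 2.3]{NS3}. So Theorems \ref{thm:main} and \ref{thm:weak} hold in that setting with $N,D$ as in \eqref{ND}.

For $k\equiv0$ we have $N=D=d$, and Theorem \ref{thm:dunkl} concerns the classical harmonic oscillator. When $1<p\le q<\infty$, the exact conditions are
$$
a<d/p',\qquad b<d/q,\qquad|a+b|\le2\sigma-d\Big(\frac1p-\frac1q\Big).
$$
In \cite[Theorem 2.5]{NS1} the part $a+b\ge0$ of this range was obtained.

\section{Final observations and remarks}\label{sec:final}

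The estimates in \cite{NS1} are accompanied by the identity
$$
\langle\I f,\ell_k^\alpha\rangle_{d\mu_\alpha}=(\lambda_k^\alpha)^{-\sigma}\langle f,\ell_k^\alpha\rangle_{d\mu_\alpha}.
$$
It remains true in the whole range of Theorem \ref{thm:main}. To see this, note that $|\ell_k^\alpha|\lesssim\phi$, where $\phi(y)=e^{-\|y\|^2/4}$. By \eqref{kernel} and the inequality $\tau_Q\ge r_Q^2$, for every $M$
$$
\I\phi(x)\lesssim\sum_{Q^*\ni x}r_Q^{2\sigma}(1+r_Q^2)^{-M}\sup_{Q^*}\phi.
$$
Treating separately the cubes with $r_Q\le\|x\|_\infty/6$, we see that $\I\phi$ is bounded and decays faster than any power. So $\int|f|\,\I\phi\,d\mu_\alpha<\infty$ whenever $\|x\|^af\in L^p(d\mu_\alpha)$ and $a$ satisfies (a). Fubini's theorem now gives first $\I\ell_k^\alpha=(\lambda_k^\alpha)^{-\sigma}\ell_k^\alpha$ and then the identity.

The proof of necessity shows where the two inequalities in \eqref{range} come from. The upper one is forced by small cubes at the origin. The lower one is forced by cubes of side $1/R$ at distance $R\to\infty$ from the origin, and for $p<q$ the worst of these lie along the face of $\Rp$ on which the local dimension is $D$.

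Theorem \ref{thm:dyad} is not limited to radial weights. It characterizes the estimates for $\I$ and $\I_H$ with weights $\|x\|^a\prod_ix_i^{a_i}$, and those for $\mathcal I_k^\sigma$ with $\mathcal G$-invariant weights $\|x\|^a\prod_\beta|\langle\beta,x\rangle|^{c(\beta)}$. We have not treated restricted weak type estimates with weights. Nor have we treated weak type estimates for $\I_H$, which do not reduce to \eqref{weak}.

\end{document}
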